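\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\gr}{gr}
\newcommand{\pLR}{p\text{-}\mathrm{LR}}
\newcommand{\gal}{\mathfrak{gal}}
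\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hGm}{\widehat{\mathbb{G}}_m}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}

\title[Lie algebroid cohomology and the Brauer group]{Lie algebroid
cohomology and the Brauer group in arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16K50, 17B56, 12F15, 14F22, 18C15}
\keywords{Restricted Lie-Rinehart algebra, partition Lie algebroid,
Brauer group, Quillen-Barr-Beck cohomology}

\begin{abstract}
We describe the relative Brauer group of a finite purely inseparable
extension of any exponent as the first cohomology group of its Galois
partition Lie algebroid, and as the set of regular extensions of this
algebroid. In exponent $1$ the corresponding statements for restricted
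Lie algebras are due to Dokas and Hochschild. We determine the
cohomology in all degrees, for all smooth commutative coefficient
groups, and for extensions of rings. To compare the two theories we
compute the cotriple cohomology of restricted Lie-Rinehart algebras by
an explicit complex. We also show that the restricted formula fails in
higher exponent, and for every extension of exponent $1$ and infinite
degree.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

The theory of crossed products computes the relative Brauer group of a
finite Galois extension $E/F$ from its Galois group:
\begin{equation}\label{eq:galois}
\Br(E/F)\simeq H^{2}(\Gal(E/F),E^{\times}).
\end{equation}
A purely inseparable extension $K/k$ has no nontrivial automorphisms.
When it is finite of exponent $1$, Jacobson \cite{Jac} showed that the
restricted Lie algebra $\Der_k(K)$ governs the intermediate fields, and
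Hochschild \cite{Hoch} classified the Brauer classes split by $K$ by
the \emph{regular extensions} of $\Der_k(K)$ by $K$. Dokas \cite{Dok}
introduced cotriple cohomology for restricted Lie-Rinehart algebras and
obtained, for such $K/k$,
\begin{equation}\label{eq:dokas}
\Br(K/k)\simeq H^{1}_{\pLR}(\Der_k(K),K).
\end{equation}
Our aim is to remove the hypothesis on the exponent, and to extend the
result to all degrees, to other coefficients and to rings.

In exponent $1$, Hochschild's theorem was related to Amitsur cohomology
\cite{Am} by Rosenberg and Zelinsky \cite{RZ}, and was extended to
rings by Yuan \cite{Yuan}. Takeuchi \cite{Tak} compared extensions of
restricted Lie algebras with extensions of group schemes. For
restricted Lie algebras over a field, cotriple cohomology is
interpreted by torsors in \cite{Dok2}. It is compared with Hochschild
cohomology, for coefficients coming from bimodules, in \cite{DFI}.

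In higher exponent, $\Br(K/k)$ can be expressed by the cohomology of
Amitsur or of Sweedler \cite{Sw2}, and it has been studied through
differential forms (see \cite{AJO}). These descriptions involve no Lie
algebra. The appropriate Lie-theoretic object was found by Brantner and
Waldron \cite{BW}. They attach to every finite purely inseparable
extension a \emph{partition Lie algebroid} $\gal_{K/k}$, a derived
refinement of $\Der_k(K)$, and prove a Galois correspondence for it.
They announce applications to Brauer groups; we know of no written
account of these. Brantner, Magidson and Nuiten \cite{BMN} proved that
partition Lie algebroids are equivalent to formal moduli problems, and
we shall rely on their theorem.

In Sections 1 and 2 we attach a complex $C^{\bullet}(L,M)$ to a
restricted Lie-Rinehart algebra $L$ over $A$ and a Beck module $M$. It
is modelled on Sweedler's complex \cite{Sw1}. In Section 3 we prove
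that
$$H^{n}_{\pLR}(L,M)\simeq H^{n+1}(C^{\bullet}(L,M))\qquad(n\geq 0)$$
whenever $L$ and $M$ are projective over $A$, hence always when $A$ is
a field. The proof uses the method of acyclic models of Barr and Beck
\cite{BB}. For restricted Lie algebras over a perfect field, a related
use of the bar construction appears in Konovalov's work \cite{Kon}. We
deduce an exact sequence linking these groups to the flat cohomology of
a quotient stack.

In Section 4 we define the cohomology of $\gal_{K/k}$ with coefficients
in a module $\fm$ attached to the multiplicative group. Given
\cite{BMN}, its computation is a short descent argument. We then
classify the set $\Reg(K/k)$ of partition Lie algebroids whose anchor
has as kernel the Lie algebra of the formal multiplicative group. In
Section 5 we conclude that, for \emph{every} finite purely inseparable
extension $K/k$,
$$\Br(K/k)\simeq H^{1}(\gal_{K/k},\fm)\simeq\Reg(K/k),$$
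that $H^{0}(\gal_{K/k},\fm)=K^{\times}/k^{\times}$, and that the higher
groups vanish. In exponent $1$ these groups agree with those of Dokas
in every degree. The cohomological statements are proved for rings and
for any smooth commutative group scheme in place of $\Gm$. Finally, we
show that restricted Lie-Rinehart algebras do not suffice in higher
exponent, and that in exponent $1$ the isomorphism \eqref{eq:dokas}
holds if and only if $K/k$ is finite.

\section{Restricted Lie-Rinehart algebras and enveloping algebras}

Let $k$ be a field of characteristic $p>0$ and $A$ a commutative
$k$-algebra.

\begin{definition}
A \emph{restricted Lie-Rinehart algebra} over $A$ is an $A$-module $L$
with the structure of a restricted Lie $k$-algebra and an $A$-linear
restricted homomorphism $L\to\Der_k(A)$, the \emph{anchor}, such that
$$[X,aY]=a[X,Y]+X(a)Y,\qquad (aX)^{[p]}=a^{p}X^{[p]}+(aX)^{p-1}(a)X$$
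for $a\in A$ and $X,Y\in L$.
\end{definition}

The restricted enveloping algebra $U=U_p(A,L)$ is generated by the
algebra $A$ and the left $A$-module $L$, subject to $Xa-aX=X(a)$,
$XY-YX=[X,Y]$ and $X^{p}=X^{[p]}$. The anchor makes $A$ a $U$-module,
and we put $\epsilon(u)=u\cdot 1$. If $N$ and $N'$ are $U$-modules,
then so is $N\otimes_A N'$, with
$X(n\otimes n')=Xn\otimes n'+n\otimes Xn'$. Thus the $U$-modules form a
symmetric monoidal category with unit $A$.

Let $\Lambda$ be a subset of $L$. A \emph{word} is a finite sequence of
elements of $\Lambda$, and we use the same symbol for its product in
$U$. Let $U_m$ be the left $A$-module spanned by the words of length at
most $m$. Since $Xa=aX+X(a)$, this is a multiplicative filtration by
bimodules, and the left and right actions of $A$ on $\gr U$ agree. We
call $\Lambda$ \emph{admissible} if $U=\bigcup_m U_m$ and $\gr U$ is a
projective $A$-module.

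\begin{example}\label{ex:pbw}
If $L$ is projective over $A$, then $\Lambda=L$ is admissible and
$$\gr U=\overline{\Sym}(L):=\Sym_A(L)/(X^{p}:X\in L).$$
This is the restricted Poincar\'e-Birkhoff-Witt theorem. For free $L$
see \cite{Rum}, \cite[Section 2]{Dok} or \cite[Section 3]{Sch}. The
projective case follows by localization \cite[Section 4]{Sch}.
\end{example}

\begin{example}\label{ex:free}
The forgetful functor $\mathcal V$ from restricted Lie-Rinehart
algebras to $k$-vector spaces over $\Der_k(A)$ has the left adjoint
$\mathcal F(V)=A\otimes_k L_p(V)$, where $L_p(V)$ is the free
restricted Lie algebra \cite[Section 2.1]{Dok}. The restricted
enveloping algebra of $L_p(V)$ is the tensor algebra $T(V)$. Comparing
Poincar\'e-Birkhoff-Witt bases, we find that
$A\otimes_kT(V)\to U_p(A,\mathcal F(V))$ is bijective. Hence
$\Lambda=V$ is admissible for $\mathcal F(V)$, and
$\gr U=T_A(A\otimes_kV)$.
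\end{example}

Put $U^{(0)}=A$ and $U^{(n)}=U\otimes_AU^{(n-1)}$, using the bimodule
structure of $U$. A word in $U^{(n)}$ is a tensor
$w=w_1\otimes\dots\otimes w_n$ of words. Its length is the total number
of letters, and the empty word is denoted by $\mathbf 1$. Let
$U^{(n)}_m$ be the span of the words of length at most $m$. If
$\Lambda$ is admissible, the filtration of $U$ splits on the left and
on the right. Therefore the filtration of $U^{(n)}$ is exhaustive,
splits as a filtration of left $A$-modules, and
\begin{equation}\label{eq:gr}
\gr U^{(n)}=(\gr U)^{\otimes_A n}.
\end{equation}

\begin{lemma}\label{lem:bar}
The bar resolution $U^{(\bullet+1)}$ of $A$ is a simplicial
cocommutative coalgebra in the category of $U$-modules. The counit
$\epsilon$ vanishes on nonempty words, and
\begin{equation}\label{eq:delta}
\Delta(w)=\sum w'\otimes w'',
\end{equation}
the sum running over the ways of distributing the letters of $w$
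between two subwords.
\end{lemma}

\begin{proof}
Let $C$ be a cocommutative $A$-coalgebra. By the universal property of
$U\otimes_A-$, there is a unique structure of cocommutative coalgebra
in $U$-modules on $U\otimes_AC$ such that $x\mapsto1\otimes x$ is a
coalgebra map. This construction is left adjoint to forgetting the
action of $U$. The bar resolution is the cotriple resolution of the
coalgebra $A$ for this adjunction. Formula \eqref{eq:delta} follows
from the rule by which $L$ acts on a tensor product.
\end{proof}

For a $U$-module $N$, the cosimplicial group
$\Hom_U(U^{(\bullet+1)},N)=\Hom_A(U^{(\bullet)},N)$ has cofaces
\begin{equation}\label{eq:faces}
(d^{i}f)(u_1\otimes\dots\otimes u_{n+1})=
\begin{cases}
u_1\cdot f(u_2\otimes\dots\otimes u_{n+1})& i=0,\\
f(u_1\otimes\dots\otimes u_iu_{i+1}\otimes\dots\otimes u_{n+1})
 &1\le i\le n,\\
f(u_1\otimes\dots\otimes u_n\epsilon(u_{n+1}))& i=n+1.
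\end{cases}
\end{equation}
By Lemma \ref{lem:bar}, convolution makes
$O^{\bullet}=\Hom_A(U^{(\bullet)},A)$ a cosimplicial commutative ring
with $O^0=A$. Let $J^{n}$ be the kernel of the homomorphism
$O^{n}\to A$, $f\mapsto f(\mathbf 1)$.

\begin{lemma}\label{lem:frob}
We have $f^{p}=0$ for all $f\in J^{n}$.
\end{lemma}

\begin{proof}
Take $\Lambda=L$. Then $f^{p}(w)$ is the sum of the products
$f(w^{1})\cdots f(w^{p})$ over all distributions of the letters of $w$
among $p$ subwords. If $w$ is nonempty, $\mathbb Z/p$ permutes these
distributions freely and preserves the products, so the sum is zero.
Also $f^p(\mathbf 1)=f(\mathbf 1)^p=0$.
\end{proof}

\section{Beck modules and multiplicative cochains}

By \cite[Section 3]{Dok}, a \emph{Beck module} over $L$ amounts to a
$U$-module $M$ with an additive map $P:M\to M$ such that
$P(am)=a^{p}P(m)$ and $X\cdot P(m)=0$ for all $X\in L$. The group
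$\Der_p(L,M)$ of \emph{Beck derivations} consists of the $A$-linear
maps $\delta:L\to M$ with
$$\delta[X,Y]=X\delta(Y)-Y\delta(X),\qquad
\delta(X^{[p]})=X^{p-1}\delta(X)+P\delta(X).$$
These correspond to the sections of $M\rtimes L\to L$. In particular
$\Der_p(\mathcal F(V),M)=\Hom_k(V,M)$.

In this section $M$ is a Beck module which is projective over $A$. Put
$$\cH=\Sym_A(M)/(m^{p}-P(m):m\in M).$$
The generators of the ideal are primitive and are killed by $L$. So
$\cH$ is a commutative and cocommutative Hopf algebra in $U$-modules.
If $M$ has a basis $(e_i)$, then $\cH$ has the basis
$e^{[\alpha]}=\prod e_i^{\alpha_i}/\alpha_i!$ with $0\le\alpha_i<p$,
and
$\Delta e^{[\alpha]}=\sum_{\beta+\gamma=\alpha}e^{[\beta]}\otimes e^{[\gamma]}$.
Hence the primitive elements of $\cH$ are the elements of $M$.

In general, choose $M'$ with $M\oplus M'$ free and put $P=0$ on $M'$.
Then $\cH$, as a Hopf algebra over $A$, is a retract of the Hopf
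algebra of $M\oplus M'$. Its module of primitive elements is therefore
again $M$.

\begin{definition}
Let $C^{n}(L,M)$ be the abelian group, under convolution, of the
$A$-coalgebra maps $c:U^{(n)}\to\cH$ with $c(\mathbf 1)=1$.
\end{definition}

Such maps correspond to $U$-linear coalgebra maps $U^{(n+1)}\to\cH$. By
Lemma \ref{lem:bar}, the formulas \eqref{eq:faces} make
$C^{\bullet}(L,M)$ a cosimplicial abelian group, and we use the same
notation for its cochain complex. The neutral element is $\epsilon$,
and $C^{0}(L,M)=0$.

Fix an admissible $\Lambda$. For $m\ge1$ let $F^{m}C^{n}$ consist of
the $c$ which agree with $\epsilon$ on $U^{(n)}_{m-1}$. By
\eqref{eq:delta} and \eqref{eq:faces} this is a decreasing filtration
by subcomplexes, with $F^1C^\bullet=C^\bullet$.

\begin{lemma}\label{lem:graded}
The filtration is complete, and
$$F^{m}C^{n}/F^{m+1}C^{n}\simeq
\Hom_A\bigl(((\gr U)^{\otimes n})_m,M\bigr).$$
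These isomorphisms identify $F^mC^\bullet/F^{m+1}C^\bullet$ with the
part of internal degree $m$ of the bar complex computing
$\Ext_{\gr U}(A,M)$, where $\gr U$ acts on $M$ through its
augmentation.
\end{lemma}

\begin{proof}
A Cauchy sequence of coalgebra maps is eventually constant on each
$U^{(n)}_m$, and its limit is a coalgebra map. This gives completeness.

Let $c,c'\in F^{m}C^{n}$ and let $w$ be a word of length $m$. By
\eqref{eq:delta}, the element $c(w)$ is primitive and
$(c*c')(w)=c(w)+c'(w)$. So restricting $c-\epsilon$ to $U^{(n)}_m$
defines a homomorphism from $F^{m}C^{n}$ to $\Hom_A(\gr_mU^{(n)},M)$,
with kernel $F^{m+1}C^{n}$.

To see that it is onto, we may assume by the retraction above that $M$
is free. Extend a given linear map $\gr_mU^{(n)}\to M$ to a linear map
$f=\sum f_ie_i:U^{(n)}\to M$ vanishing on $U^{(n)}_{m-1}$. Then
$f_i\in J^n$. Put
$$c=\sum_{\alpha}f^{\alpha}e^{[\alpha]},\qquad
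f^{\alpha}=\prod_i f_i^{\alpha_i}\in O^{n},\quad 0\le\alpha_i<p .$$
The sum is finite on each word. Since $f_i^{p}=0$ by Lemma
\ref{lem:frob}, we have
$$\Delta\circ c=\sum_{\beta,\gamma}f^{\beta+\gamma}\,
e^{[\beta]}\otimes e^{[\gamma]}=(c\otimes c)\circ\Delta .$$
Thus $c\in C^n(L,M)$, and $c-\epsilon$ agrees with $f$ on $U^{(n)}_m$.

Finally, apply \eqref{eq:faces} to $c-\epsilon$ and to a word of length
$m$. The first coface gives zero unless the first factor is empty, and
likewise for the last. Together with \eqref{eq:gr}, this identifies the
differential.
\end{proof}

We shall use twice the standard fact that a complex with a complete
decreasing filtration whose quotients are acyclic is itself acyclic.

\subsection{Beck derivations}

\begin{lemma}\label{lem:cocycle}
If $c\in C^{1}(L,M)$ is a cocycle, then $\delta=c|_L$ is a Beck
derivation. The map $H^1(C^\bullet(L,M))\to\Der_p(L,M)$ so obtained is
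a homomorphism, natural in $L$.
\end{lemma}

\begin{proof}
Elements of $L$ are primitive, so $\delta$ takes values in $M$ and
depends additively on $c$. Evaluate $d^{1}c=d^{2}c*d^{0}c$ on
$X\otimes v$, where $v$ is a product of elements of $L$. We obtain
$$c(Xv)=\delta(X)\,c(v)+X\cdot c(v).$$
Hence $c(XY)=\delta(X)\delta(Y)+X\delta(Y)$, which gives the first
identity. Moreover $c(X^{p})=(X+\delta(X))^{p}\cdot1$, where $X$ acts
on the commutative ring $\cH$ as a derivation and $\delta(X)$ acts by
multiplication. Jacobson's formula now yields
$$\delta(X^{[p]})=c(X^p)=X^{p-1}\delta(X)+\delta(X)^{p}
=X^{p-1}\delta(X)+P\delta(X).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:free}
If $L=\mathcal F(V)$, then $H^{q}(C^{\bullet}(L,M))=0$ for $q\neq1$,
and the map $H^{1}(C^{\bullet}(L,M))\to\Der_p(L,M)$ is an isomorphism.
\end{proposition}

\begin{proof}
Take $\Lambda=V$, so that $\gr U=T_A(W)$ with $W=A\otimes_kV$. The
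graded free resolution
$$0\to T_A(W)\otimes_A W\to T_A(W)\to A\to0$$
shows that, in positive internal degrees, $\Ext_{\gr U}(A,M)$ reduces
to $\Ext^{1}=\Hom_A(W,M)$, which has internal degree $1$. By Lemma
\ref{lem:graded}, $F^{2}C^{\bullet}$ is acyclic. So $C^\bullet$ has
cohomology only in degree $1$, and restriction to $V$ is an isomorphism
$H^1(C^\bullet)\to\Hom_k(V,M)$. This restriction factors through the
isomorphism $\Der_p(L,M)\to\Hom_k(V,M)$.
\end{proof}

\section{Quillen-Barr-Beck cohomology in all degrees}

Let $L_s=(\mathcal F\mathcal V)^{s+1}L$, $s\geq0$, be the cotriple
resolution of $L$. The groups defined in \cite[Section 4]{Dok} are
$$H^{n}_{\pLR}(L,M)=H^{n}(\Der_p(L_\bullet,M)).$$

\begin{theorem}\label{thm:comparison}
Let $L$ be a restricted Lie-Rinehart algebra and $M$ a Beck module,
both projective over $A$. There are natural isomorphisms
$$H^{n}_{\pLR}(L,M)\simeq H^{n+1}(C^{\bullet}(L,M))\qquad(n\ge0).$$
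\end{theorem}

\begin{proof}
Consider the double complex $C^{q}(L_s,M)$. By Proposition
\ref{prop:free}, its cohomology in the direction of $q$ is
$\Der_p(L_s,M)$, placed in degree $q=1$. So its total cohomology in
degree $n+1$ is $H^{n}_{\pLR}(L,M)$. It remains to show that, for each
$q$, the complex
\begin{equation}\label{eq:row}
0\to C^{q}(L,M)\to C^{q}(L_0,M)\to C^{q}(L_1,M)\to\cdots
\end{equation}
is exact.

Filter each term as in Example \ref{ex:pbw}. These filtrations are
functorial. By Lemma \ref{lem:graded} they are complete, and the $m$-th
quotient of \eqref{eq:row} is obtained by applying to $L_\bullet\to L$
the functor
$$N\longmapsto
\Hom_A\bigl((\overline{\Sym}(N)^{\otimes q})_m,M\bigr).$$
This functor depends only on the underlying $A$-module.

The map $L_\bullet\to L$ is a homotopy equivalence of simplicial
$k$-vector spaces, as for any cotriple resolution. It is therefore a
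resolution of the projective $A$-module $L$ by free $A$-modules. By the
Dold-Kan correspondence it is a homotopy equivalence of simplicial
$A$-modules. A functor applied degreewise preserves simplicial
homotopies. Thus all the quotients of \eqref{eq:row} are exact, and so
is \eqref{eq:row}.
\end{proof}

\subsection{Groupoids and flat cohomology}

Let $R\subset A$ be a subring killed by $L$. Then $O^\bullet$ is a
cosimplicial $R$-algebra. A smooth commutative group scheme $G$ over
$R$ defines a Beck module
$$M_G=A\otimes_R\Lie(G),\qquad X(a\otimes e)=X(a)\otimes e,\qquad
P(a\otimes e)=a^{p}\otimes e^{[p]}.$$
For $G=\Gm$ this is $A$ with $P(a)=a^p$, the module occurring in
\eqref{eq:dokas}. If $J$ is the kernel of a surjection of $R$-algebras
$O\to A$, we write $\hG(J)$ for the kernel of $G(O)\to G(A)$. For
$G=\Gm$ and $J$ a nil ideal, it is the group $1+J$.

\begin{lemma}\label{lem:G}
We have $C^{\bullet}(L,M_G)=\hG(J^{\bullet})$.
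\end{lemma}

\begin{proof}
The Frobenius kernel $G_1$ of $G$ is finite and locally free. The Hopf
algebra dual to its coordinate ring is the restricted enveloping
algebra $\mathfrak u$ of $\Lie(G)$ \cite[II, \S7]{DG}. So
$\cH=A\otimes_R\mathfrak u$, with $L$ acting through $A$, and
$\Hom_A(U^{(\bullet)},\cH)=O^\bullet\otimes_R\mathfrak u$. Under this
identification coalgebra maps are the points of $G_1(O^\bullet)$, and
convolution is the group law. Hence $C^n(L,M_G)$ is the kernel of
$G_1(O^n)\to G_1(A)$. By Lemma \ref{lem:frob}, every point of
$\hG(J^n)$ factors through $G_1$.
\end{proof}

\begin{definition}
A homomorphism $R\to A$ of Noetherian $\mathbb F_p$-algebras is a
\emph{purely inseparable extension} if it is finite and faithfully
flat, and the kernel of $A\otimes_RA\to A$ is nilpotent. It has
\emph{exponent $1$} if, locally on $\Spec R$,
$$A\simeq R[x_1,\dots,x_r]/(x_1^p-a_1,\dots,x_r^p-a_r).$$
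\end{definition}

For finite extensions of fields these are the usual notions. We regard
$\Der_R(A)$ as a restricted Lie-Rinehart algebra over $A$, taking for
$k$ any subfield of $R$. The first assertion of the next lemma belongs
to the known correspondence between restricted Lie algebroids and
groupoids of height $1$ (see \cite{Lan}).

\begin{lemma}\label{lem:groupoid}
If $L$ is finitely generated and projective over $A$, then each $J^n$
is nilpotent, and $\Spec O^{\bullet}$ is the nerve of a finite locally
free groupoid. If $R\to A$ has exponent $1$ and $L=\Der_R(A)$, then
$O^{\bullet}$ is the Amitsur complex $A^{\otimes_R(\bullet+1)}$.
\end{lemma}

\begin{proof}
Filter $O^{n}$ by the annihilators of the $U^{(n)}_m$, with
$\Lambda=L$. This filtration is finite and multiplicative, so $J^n$ is
nilpotent. Its quotients are finite projective $A$-modules. The
simplicial scheme $\Spec\gr O^\bullet$ is the nerve of the group scheme
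dual to the Hopf algebra $\overline{\Sym}(L)$.

To be the nerve of a groupoid means that
$O^{I}\otimes_AO^{I'}\to O^{n}$ is bijective whenever $[n]$ is the
union of two subsets $I,I'$ meeting in one point. This holds for the
associated graded rings, and hence for $O^\bullet$.

In the second case, the $n+1$ vertex maps $A\to O^{n}$ define a
cosimplicial homomorphism
$\theta:A^{\otimes(\bullet+1)}\to O^{\bullet}$. In degree $1$ we have
$\theta(a\otimes b)(u)=a\,u(b)$, so $\theta$ is the $A$-dual of
$U\to\End_R(A)$. The latter map is bijective, since locally the
monomials $\partial^{\alpha}$ with $0\le\alpha_i<p$ form a basis of
both sides. A map between nerves of groupoids which is an isomorphism
in degrees $0$ and $1$ is an isomorphism.
\end{proof}

From now on, cohomology of rings and stacks with coefficients in $G$
means flat cohomology. For rings it agrees with \'etale cohomology
\cite[Theorem 11.7]{Gro}.

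\begin{lemma}\label{lem:triangle}
Let $\Spec O^\bullet$ be the nerve of any finite locally free groupoid
of $R$-schemes on $\Spec A$, with quotient stack $\cX$. Suppose that
the ideals $J^n=\ker(O^n\to A)$ are nilpotent. Then there is an exact
triangle
$$\hG(J^{\bullet})\to R\Gamma(\cX,G)\to R\Gamma(A,G).$$
\end{lemma}

\begin{proof}
The rings $O^{n}$ and $A$ have the same \'etale site. Since $G$ is
smooth, $G_{O^n}\to G_A$ is a surjection of sheaves on this site. Its
kernel has a finite filtration with quasi-coherent quotients
$\Lie(G)\otimes_R(J^n)^{i}/(J^n)^{i+1}$, and so has no higher
cohomology. Thus $\hG(J^n)$ is the fibre of
$R\Gamma(O^n,G)\to R\Gamma(A,G)$, functorially in $[n]$. Now totalize,
using $R\Gamma(\cX,G)=\Tot R\Gamma(O^\bullet,G)$.
\end{proof}

Theorem \ref{thm:comparison} and the last three lemmas give the
following result, in which the anchor is arbitrary.

\begin{corollary}\label{cor:stack}
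Let $L$ be finitely generated and projective over $A$, and let $\cX_L$
be the quotient stack of its groupoid. There is a long exact sequence
$$\cdots\to H^{n}(\cX_L,G)\to H^{n}(A,G)\to H^{n}_{\pLR}(L,M_G)
\to H^{n+1}(\cX_L,G)\to\cdots .$$
In particular, if $A$ is a field, then $H^1_{\pLR}(L,A)$ is the kernel
of $H^2(\cX_L,\Gm)\to\Br(A)$.
\end{corollary}

\section{Cohomology for partition Lie algebroids}

Let $R\to A$ be a purely inseparable extension of any exponent. In this
section $J^{n}$ is the kernel of the multiplication
$A^{\otimes_R(n+1)}\to A$. By Lemma \ref{lem:groupoid}, this agrees
with the earlier notation in exponent $1$.

Let $\mathrm{Art}$ be the $\infty$-category of Artinian extensions of
$A$. Its objects are the animated $R$-algebras $B$ with a map $B\to A$
which is a finite composite of square-zero extensions by finitely
generated $A$-modules placed in non-negative homological degrees. It
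contains the rings $A^{\otimes(n+1)}$. A \emph{formal moduli problem}
is a functor from $\mathrm{Art}$ to spaces which sends $A$ to a point
and preserves pullbacks along maps that are surjective on $\pi_0$. Let
$\cM$ be the $\infty$-category of these functors, and let $h_B\in\cM$
be the functor corepresented by $B$. The object $S=h_A$ is initial.

Let $\mathbb T_{A/R}$ be the dual of the cotangent complex. It lies in
the stable $\infty$-category of pro-coherent $A$-modules, which is the
derived category of $A$ when $A$ is a field. \emph{Partition Lie
algebroids} are the algebras over a certain monad, preserving sifted
colimits, on the $\infty$-category of maps
$\mathfrak g\to\mathbb T_{A/R}[1]$. Such a map is called the anchor.
See \cite[Section 3]{BMN} and \cite[Section 4]{Fu}, and \cite{BW} for
fields. We use the following result.

\begin{theorem}[{\cite[Theorem 1.7 and Remark 1.6]{BMN}}]\label{thm:BMN}
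The functor $Y\mapsto(\mathbb T_{S/Y}[1]\to\mathbb T_{A/R}[1])$ lifts
to an equivalence from $\cM$ to the $\infty$-category of partition Lie
algebroids on $\Spec A$ over $R$.
\end{theorem}

We identify the two categories. The terminal object, whose anchor is
the identity, is denoted by $\gal_{A/R}$. For an extension of fields it
is the Galois partition Lie algebroid of \cite{BW}, and
$\pi_1\gal_{K/k}=\Der_k(K)$.

\begin{lemma}\label{lem:cech}
Taking the \v Cech nerve of $S\to\fe$ is an equivalence from $\cM$ to
the $\infty$-category of groupoid objects $\Gamma_\bullet$ of $\cM$
with $\Gamma_0=S$. Its inverse is geometric realization.
\end{lemma}

\begin{proof}
The two functors are adjoint. The functor sending an algebroid to its
underlying module is conservative, preserves pullbacks and geometric
realizations, and sends $S$ to $0$. So it suffices to check the unit
and counit in a stable $\infty$-category. There the \v Cech nerve of
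$0\to V$ has realization $V$. Conversely, a groupoid object with
$V_0=0$ has realization $V_1[1]$ and is the \v Cech nerve of
$0\to V_1[1]$.
\end{proof}

Let $G$ be a smooth commutative group scheme over $R$. For
$B\in\mathrm{Art}$, the space $G(B)$ is an animated abelian group,
which we regard as a connective complex. Let $\hG(B)$ be the fibre of
$G(B)\to G(A)$, and put
$$\fm_G[n](B)=\Omega^{\infty}\bigl(\hG(B)[n+1]\bigr)\qquad(n\ge-1).$$
These functors belong to $\cM$. Indeed, let $B=B_1\times_{B_0}B_2$ with
$B_1\to B_0$ surjective on $\pi_0$. The scheme $G$ carries this square
to a pullback of spaces. The map $G(B_1)\to G(B_0)$ is surjective on
$\pi_0$ by smoothness, so the square is also a pullback of complexes.
The same then holds for $\hG$ and its shifts.

We have $\Omega\,\fm_G[n+1]=\fm_G[n]$. Thus $\fm_G=\fm_G[0]$ is an
infinite loop object over $\gal_{A/R}$, that is, a Beck module in the
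homotopical sense. Its underlying module is
$(M_G\oplus\mathbb T_{A/R})[1]$, and it plays the part of
$M_G\rtimes\Der_R(A)$. We write $\fm$ for $\fm_{\Gm}$.

\begin{definition}
The Quillen cohomology groups of a partition Lie algebroid
$\mathfrak g$ with coefficients in $\fm_G$ are
$$H^{n}(\mathfrak g,\fm_G)=\pi_0\Map(\mathfrak g,\fm_G[n])
\qquad(n\ge0).$$
\end{definition}

\begin{proposition}\label{prop:gal}
For all $n\ge0$ we have
$H^{n}(\gal_{A/R},\fm_G)\simeq H^{n+1}(\hG(J^{\bullet}))$.
\end{proposition}

\begin{proof}
Since $A$ is flat over $R$, the product of $s+1$ copies of $S$ in $\cM$
is corepresented by $A^{\otimes(s+1)}$. These products form the \v Cech
nerve of $S\to\gal_{A/R}$. By Lemma \ref{lem:cech} and the Yoneda
lemma,
$$\Map(\gal_{A/R},\fm_G[n])
=\Tot\,\fm_G[n](A^{\otimes(\bullet+1)})
=\Omega^\infty\bigl(\Tot\hG(J^\bullet)[n+1]\bigr).$$
Now take $\pi_0$.
\end{proof}

\subsection{Cohomology in degree $1$ and regular extensions}

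Let $K/k$ be a finite purely inseparable extension of fields, and take
$R=k$, $A=K$. For $B\in\mathrm{Art}$, objects of $\cM$ over $h_B$ are
the same as formal moduli problems on Artinian $B$-algebras with
residue field $K$. In particular, objects over $S$ are partition Lie
algebras over $K$. This is the case $R=A=K$ of Theorem \ref{thm:BMN},
due to Brantner and Mathew \cite{BM}.

The \emph{kernel} of an algebroid $\fe$ is the partition Lie algebra
$S\times\fe$. Its underlying complex is the fibre of the anchor. Let
$\mathfrak g_m=S\times\fm$. This is the partition Lie algebra of the
formal multiplicative group $\hGm$ over $K$, and its underlying complex
is $K[1]$.

\begin{definition}
A \emph{regular extension} of $\gal_{K/k}$ is a partition Lie algebroid
$\fe$ together with an equivalence of its kernel with $\mathfrak g_m$.
We picture it as a sequence $\mathfrak g_m\to\fe\to\gal_{K/k}$. The set
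of equivalence classes is denoted by $\Reg(K/k)$.
\end{definition}

This parallels Hochschild's notion: a restricted Lie-Rinehart algebra
over $K$ whose anchor is onto and has kernel $\Lie(\Gm)=K$. We do not
assume that $\fe$ is a torsor under $\fm$.

\begin{theorem}\label{thm:reg}
There is a bijection $\Reg(K/k)\simeq H^{1}(\gal_{K/k},\fm)$.
\end{theorem}

\begin{proof}
Let $D=K\otimes_kK$, so that $S\times S=h_D$. Given a regular extension
$\fe$, consider $\Gamma=S\times_{\fe}S$ over $h_D$. Its restriction to
the diagonal $S\to S\times S$ is the loop group of the kernel of $\fe$.
This is identified with $\hGm=\Spf K[[t]]$.

We first show that $\Gamma\simeq\Spf D[[t]]$ over $h_D$. Regard
$\Gamma$ as a functor on Artinian $D$-algebras. The space
$\Gamma(K\oplus K[1])=\hGm(K\oplus K[1])$ is connected. A surjection of
ordinary Artinian $D$-algebras is a composite of pullbacks of
$K\to K\oplus K[1]$. It therefore induces a surjection on
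$\pi_0\Gamma$. So a nonzero tangent vector lifts to compatible points
of $\Gamma$ over the rings $D[t]/(t^{n})$, which define a map
$\Spf D[[t]]\to\Gamma$.

On the diagonal this map is an endomorphism of $\Spf K[[t]]$ with
nonzero derivative. Hence it is an equivalence on every $K\oplus K[i]$.
By induction on square-zero extensions, it is an equivalence.

The \v Cech nerve of $S\to\fe$ now has the terms
$$\Gamma\times_S\dots\times_S\Gamma
=\Spf K^{\otimes(n+1)}[[t_1,\dots,t_n]].$$
The mapping spaces between such objects are discrete and consist of
continuous homomorphisms. Thus the nerve is a groupoid in ordinary
formal schemes. Apply Lemma \ref{lem:cech} over $k$ to $\fe$, and over
$K$ to its kernel. We find that $\Reg(K/k)$ is the set of isomorphism
classes of ordinary formal groupoids $\Gamma\rightrightarrows S$ with
$\Gamma\simeq\Spf D[[t]]$ over $S\times S$, equipped with an
isomorphism of the isotropy group with $\hGm$.

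In such a groupoid the isotropy group is central. Indeed, let
$\gamma\in\Gamma(B)$, with $B$ an ordinary Artinian ring. Conjugation
by $\gamma$ is an automorphism of $\hGm$ over $B$ which is the identity
over the residue field. On each $\mu_{p^n}$ it is given by an element
of $(\mathbb Z/p^n)^\times$, and this element must be $1$. Since $\hGm$
is the union of the $\mu_{p^n}$, the automorphism is the identity.

Choose a section $s$ of $\Gamma\to S\times S$, normalized so that
$s(x,x)=1$. The formula
$$s(y,z)\,s(x,y)=c(x,y,z)\,s(x,z)$$
defines an element $c\in\hGm(K^{\otimes3})=1+J^{2}$. By associativity
and centrality it is a normalized $2$-cocycle. The groupoid $\Gamma$ is
then $S\times S\times\hGm$, with composition twisted by $c$. Every
normalized cocycle defines a groupoid in this way, and two such
groupoids are isomorphic exactly when the cocycles differ by a
coboundary. Therefore $\Reg(K/k)\simeq H^{2}(1+J^{\bullet})$, and
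Proposition \ref{prop:gal} completes the proof.
\end{proof}

\section{Brauer group and cohomology}

We can now compute all the groups. For $G=\Gm$, the facts about Amitsur
cohomology obtained in the next proof are classical; see \cite{Ber},
\cite{Yuan} and \cite{KOS}.

\begin{theorem}\label{thm:rings}
Let $R\to A$ be a purely inseparable extension of rings, of any
exponent, and let $G$ be a smooth commutative group scheme over $R$.
\begin{enumerate}
\item We have $H^{n}(\gal_{A/R},\fm_G)=0$ for $n\ge2$.
\item There is an exact sequence
\begin{multline*}
0\to G(R)\to G(A)\to H^{0}(\gal_{A/R},\fm_G)\to H^{1}(R,G)\to
H^{1}(A,G)\\
\to H^{1}(\gal_{A/R},\fm_G)\to H^{2}(R,G)\to H^{2}(A,G)\to0 .
\end{multline*}
\item If $R\to A$ has exponent $1$, then for all $n\ge0$
$$H^{n}(\gal_{A/R},\fm_G)\simeq H^{n}_{\pLR}(\Der_R(A),M_G).$$
\end{enumerate}
\end{theorem}

\begin{proof}
The quotient stack of the groupoid $\Spec A^{\otimes(\bullet+1)}$ is
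$\Spec R$. By Proposition \ref{prop:gal} and Lemma \ref{lem:triangle},
$H^n(\gal_{A/R},\fm_G)$ is the $n$-th cohomology group of the cone of
$R\Gamma(R,G)\to R\Gamma(A,G)$. So (2) follows from (1).

The morphism $f:\Spec A\to\Spec R$ is finite, so $f_*$ is exact on
\'etale sheaves. The cone is therefore $R\Gamma_{\text{\'et}}(R,Q)$,
where $Q=f_*G_A/G$. By faithfully flat descent, $d^0-d^1$ embeds $Q$ in
the sheaf associated with $\hG(J^1)$. That sheaf is a finite extension
of sheaves of $\mathbb F_p$-vector spaces, so $Q$ is killed by a power
of $p$. A Noetherian affine $\mathbb F_p$-scheme has \'etale
$p$-cohomological dimension at most $1$ \cite[X, Theorem 5.1]{SGA4}.
This proves (1).

Finally, both sides of (3) are $H^{n+1}(\hG(J^\bullet))$. For the left
side this is Proposition \ref{prop:gal}. For the right side it follows
from Theorem \ref{thm:comparison} and Lemmas \ref{lem:G} and
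\ref{lem:groupoid}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K/k$ be a finite purely inseparable extension of fields, of any
exponent. There is an isomorphism of groups
$$\Br(K/k)\simeq H^{1}(\gal_{K/k},\fm),$$
and this group classifies the regular extensions of $\gal_{K/k}$.
Moreover $H^{0}(\gal_{K/k},\fm)=K^{\times}/k^{\times}$, and
$H^{n}(\gal_{K/k},\fm)=0$ for $n\geq2$. If $K/k$ has exponent $1$,
these groups are the $H^{n}_{\pLR}(\Der_k(K),K)$.
\end{theorem}

\begin{proof}
Take $G=\Gm$ in Theorem \ref{thm:rings}. For a field, $H^1(-,\Gm)$
vanishes and $H^2(-,\Gm)$ is the Brauer group. The statement on
extensions is Theorem \ref{thm:reg}.
\end{proof}

\begin{remark}
Theorem \ref{thm:rings} contains the classical surjectivity of
$\Br(k)\to\Br(K)$. Put $K_i=kK^{p^i}$. The subgroups $\Br(K_i/k)$ then
filter $H^1(\gal_{K/k},\fm)$, with quotients
$$\Br(K_i/K_{i+1})\simeq H^1_{\pLR}(\Der_k(K_i),K_i).$$
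Similarly, let $E/k$ be any finite normal extension, with automorphism
group $\Pi$ and fixed field $K=E^{\Pi}$. Combining Theorem
\ref{thm:main} with \eqref{eq:galois} gives an exact sequence
$$0\to H^1(\gal_{K/k},\fm)\to\Br(E/k)\to H^2(\Pi,E^\times)\to0 .$$
\end{remark}

\subsection{The range of the restricted formula}

It is natural to ask whether \eqref{eq:dokas} holds as it stands under
weaker hypotheses. The following result shows that it does not.

\begin{theorem}\label{thm:sharp}
Let $K/k$ be a purely inseparable extension of fields. Put $k'=kK^{p}$
and $L=\Der_k(K)$.
\begin{enumerate}
\item If $[K:k']$ is finite, then $H^1_{\pLR}(L,K)\simeq\Br(K/k')$.
\item If $[K:k']$ is infinite, then $H^1_{\pLR}(L,K)$ has strictly
larger cardinality than $\Br(k)$. Hence in exponent $1$ an isomorphism
\eqref{eq:dokas} exists if and only if $K/k$ is finite.
\item For every $e\ge2$ there is a finite extension $K/k$ of exponent
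$e$ such that $\Br(K/k)$ is not isomorphic to any cotriple cohomology
group of any restricted Lie-Rinehart algebra with coefficients in a
Beck module.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $L=\Der_{k'}(K)$, assertion (1) follows from Theorem
\ref{thm:rings} with $R=k'$.

For (3), observe that all these cohomology groups are killed by $p$.
On the other hand, let $k=\mathbb F_p((t))$ and $K=k(t^{1/p^e})$.
Restriction to $K$ multiplies the local invariant by $p^e$
\cite[XIII, \S3]{Ser}, so $\Br(K/k)\simeq\mathbb Z/p^e$.

For (2), write an infinite $p$-basis of $K/k'$ as $(x_{n,j})$, where
$n\geq0$ and $j$ runs through some set. A derivation in $L$ can be
prescribed arbitrarily on this basis. Let $\partial_{n,j}$ be the
partial derivatives, and define $\xi\in L$ by $\xi(x_{n,j})=x_{n+1,j}$.
This derivation has two properties.

First, $[\xi,L]=L$. Given $Z\in L$, the equation $[\xi,Y]=Z$ is solved
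recursively by
$$Y(x_{0,j})=0,\qquad Y(x_{n+1,j})=\xi(Y(x_{n,j}))-Z(x_{n,j}).$$

Second, $1\notin\xi(K)$. We have $\xi(k')=0$. If $a\notin k'$, choose
$n$ maximal such that $\partial_{n,j}a\neq0$ for some $j$. Since
$[\partial_{n+1,j},\xi]=\partial_{n,j}$, we get
$\partial_{n+1,j}(\xi a)=\partial_{n,j}a\neq0$. So $\xi a\neq1$.

Let $\mathcal Z$ be the group of $K$-linear maps $\omega:L\to K$ with
$\omega[X,Y]=X\omega(Y)-Y\omega(X)$. If $\omega\in\mathcal Z$ and
$\omega(\xi)=0$, then $\omega(L)=\omega([\xi,L])\subset\xi(K)$. Thus
$\omega(L)$ is a proper $K$-subspace of $K$, and $\omega=0$. It follows
that $|\mathcal Z|\le|K|$.

Now let $\lambda:L\to k'$ be additive, with
$\lambda(aX)=a^p\lambda(X)$ for $a\in K$. Since $k'$ is central in the
semidirect product $K\rtimes L$, the formula
$$(a,X)^{[p]}=\bigl(a^{p}+X^{p-1}(a)+\lambda(X),\,X^{[p]}\bigr)$$
defines a restricted Lie-Rinehart extension $E_\lambda$ of $L$ by the
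Beck module $K$. An equivalence $E_\lambda\to E_{\lambda'}$ has the
form $(a,X)\mapsto(a+\omega(X),X)$ with $\omega\in\mathcal Z$, and
$\lambda'$ is determined by $\lambda$ and $\omega$. So each equivalence
class contains at most $|K|$ of the $E_\lambda$.

The map $\lambda$ can be prescribed arbitrarily on a $K$-basis of $L$.
Since $L$ is an infinite product of copies of $K$, the
Erd\H{o}s-Kaplansky theorem gives $\dim_KL\ge|K|$. There are therefore
at least $2^{|K|}$ maps $\lambda$, and at least $2^{|K|}$ classes of
extensions. By \cite[Theorem 4.5]{Dok}, these classes are the elements
of $H^1_{\pLR}(L,K)$. Finally $|\Br(k)|\le|K|$, because a central
simple algebra is given by finitely many structure constants.
\end{proof}

\begin{remark}
For an infinite purely inseparable extension one should proceed as in
infinite Galois theory. Every class in $\Br(K/k)$ is split by a finite
subextension $K'$. So Theorem \ref{thm:main} gives, in general,
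$$\Br(K/k)\simeq\varinjlim_{K'}H^{1}(\gal_{K'/k},\fm),$$
where the transition maps are induced by the maps of Amitsur complexes.
\end{remark}

\end{document}
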